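\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\AC}{\ensuremath{\mathsf{AC}^0}}
\newcommand{\TC}{\ensuremath{\mathsf{TC}^0}}
\newcommand{\NC}{\ensuremath{\mathsf{NC}}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\Log}{\ensuremath{\mathsf{L}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\rk}{rk}

\title{Constant-Depth Circuits for Euclidean Tours and Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
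\maketitle

\begin{abstract}
The Euclidean traveling salesman problem is \NP-hard. In fixed dimension it has an approximation scheme, which is known to run in \NC\ \cite{Aro98}. To our knowledge, no scheme was known to run in log-space, or in any smaller class. We give a scheme in uniform \AC: for fixed $d$ and $\eps>0$, circuits of constant depth and polynomial size take a set of points in $\mathbb{R}^d$ and output the successor of each point on a tour of length at most $1+\eps$ times the optimum.

It follows that such a tour can be found in constant time on a CRCW PRAM, and that it can be printed in deterministic log-space. The task of printing the points in tour order is \TC-complete. On the way, we construct $(1+\eps)$-spanners of constant lightness in \AC.

The algorithm is a divide-and-conquer procedure of logarithmic depth. Its main ingredient is a decomposition in which almost all steps of the recursion are forced, so that constantly many rounds of optimization are enough.
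\end{abstract}

\section{Introduction}

Arora \cite{Aro98} and Mitchell \cite{Mit99} showed that the shortest tour through $n$ points in the plane can be approximated within any factor $1+\eps$ in polynomial time. Arora's scheme works in every fixed dimension. The sequential complexity of this problem is now well understood. Rao and Smith \cite{RS98} reduced the running time to $O(n\log n)$. Kisfaludi-Bak, Nederlof and W\k{e}grzycki \cite{KNW21} obtained a dependence on $\eps$ that is optimal under Gap-ETH, and M\"omke and Zhou \cite{MZ24} combined this dependence with linear time.

Less is known about the space and the circuit depth that the problem needs. Kindervater, Lenstra and Shmoys \cite{KLS89} proved that five classical tour heuristics are $\mathsf{P}$-complete, whereas the double spanning tree heuristic is in \NC. With Reingold's theorem \cite{Rei08}, the latter gives a factor of $2$ in \Log. For the factor $1+\eps$, the best bound we know of is the \NC\ implementation in \cite{Aro98}. Approximation schemes in \Log\ and in small circuit classes have been studied by Tantau \cite{Tan07} and Yamakami \cite{Yam16}, but whether Euclidean TSP has such a scheme appears to have remained open. Constant-round algorithms exist in the massively parallel model for approximate spanning trees \cite{ANOY14}, spanners \cite{OS26a} and $(2+\eps)$-approximate tours \cite{OS26b}. A round in that model permits arbitrary computation on $n^{\Omega(1)}$ words, so these results do not bound circuit depth.

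We show that constant depth suffices. Throughout, \AC\ and \TC\ are DLOGTIME-uniform, points have integer coordinates written in binary, and $\OPT$ is the length of a shortest tour.

\begin{theorem}\label{thm:main}
Fix $d\ge 2$ and $\eps>0$. Given $n$ points in $\mathbb{R}^d$, the following can be computed in \AC:

1. A tour of length at most $(1+\eps)\OPT$, both as a linear order relation on the points and as a successor function,

2. A number between $\OPT$ and $(1+\eps)\OPT$.
\end{theorem}

Equivalently, a near-optimal tour is first-order definable with built-in arithmetic, and it can be found in constant time by a CRCW PRAM with polynomially many processors \cite{BIS90,Imm99}. If the points have to be output as a list, in the order in which they are visited, then counting becomes necessary, and it is also sufficient:

\begin{corollary}\label{cor:list}
Fix $d\ge2$ and $\eps>0$. A $(1+\eps)$-approximate tour can be listed in \TC, and hence in $\NC^1$ and in log-space. Listing a tour with any constant approximation ratio is \TC-hard under \AC\ Turing reductions.
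\end{corollary}

The dynamic program of \cite{Aro98} takes a minimum of sums at each of $\Theta(\log n)$ levels of a quadtree. We remove nearly all of these minimizations. If a cell is divided into two parts joined by a single edge, and the tour is known to be connected inside the cell, then parity determines how the edge is used. A run of such forced steps can be followed in constant depth. We construct a graph for which the cells with a real choice have total side length $O(\OPT)$. By solving a small fraction of these cells separately, we leave only constantly many choices on each branch of each subproblem.

Several ingredients come from earlier work. The randomly shifted dissection is from \cite{Aro98}, and the plan of patching a light spanner is from \cite{RS98}. Charging the patching cost to the distance between nearby crossings follows \cite{KNW21}. We separate subproblems by Baker's shifting argument \cite{Bak94}; see \cite{BGK16} for another way of splitting a TSP instance. We use two devices from log-space algorithms for tree-like graphs, as in \cite{DDN10}: a walk is broken at a small separator into constantly many segments, and a recursive call is specified by constantly many bits per level. Decompositions of bounded depth were related to constant-depth circuits in \cite{EJT12}. Our spanner rests on the traveling salesman theorem of Jones \cite{Jon90} and Okikiolu \cite{Oki92}, with a stopping rule of the kind used in corona decompositions \cite{DS91}.

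The depth of our circuits and the exponent of their size depend on $d$ and $\eps$. These constants are very large, and we make no attempt to optimize them. Some restriction on the dimension is needed, since for $d=\Theta(\log n)$ there is no polynomial-time approximation scheme unless $\mathsf{P}=\NP$ \cite{Tre00}.

Section \ref{sec:prel} fixes the notation and states the results that we use. Section \ref{sec:span} constructs the spanner, and Section \ref{sec:dec} decomposes it. Section \ref{sec:tour} computes the tour and proves Theorem \ref{thm:main} and Corollary \ref{cor:list}.

\section{Preliminaries}\label{sec:prel}

We write $|uv|$ for the Euclidean distance between $u$ and $v$. The \emph{weight} $w(W)$ of a multigraph $W$ on a set of points is the total length of its edges. The set of its vertices of odd degree is $\odd(W)$, and $W$ is \emph{even} if this set is empty. A graph $H$ is a \emph{$t$-spanner} if $\dist_H(u,v)\le t|uv|$ for all vertices $u,v$. The \emph{least} point of a set is its lexicographically smallest point. A \emph{dyadic cube} of side $\ell=2^j$, $j\in\mathbb{Z}$, is a set $\prod_i[z_i\ell,(z_i+1)\ell)$ with $z\in\mathbb{Z}^d$. The \emph{total side} of a family of cubes is the sum of their side lengths.

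Fix a power of two $\delta<1$ that is sufficiently small in terms of $d$ and $\eps$. In geometric estimates, $O(\cdot)$ hides constants that depend only on $d$. In complexity bounds it may also hide a dependence on $\delta$.

\paragraph{Circuits:}
Let $N$ be the input length. We use the following standard properties of \AC\ \cite{BIS90,Imm99}. It is closed under a constant number of compositions and under quantification over strings of $O(\log N)$ bits. It contains addition, subtraction, comparison and shifts of binary numbers, and also multiplication and division of $O(\log N)$-bit numbers. In particular, suppose that a sequential computation has a transcript of $O(\log N)$ bits, and that each step can be checked in \AC\ given the transcript. Then we can try all transcripts in parallel and keep the correct one. We call this \emph{guessing} the transcript.

\begin{theorem}[Ajtai \cite{Ajt93}]\label{thm:ajtai}
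For every fixed $\eta>0$, there is an \AC\ function that maps a bit string with $x$ ones to a number between $x$ and $(1+\eta)x$.
\end{theorem}

Consider a multigraph with bounded multiplicities on integer points with $O(\log N)$-bit coordinates. Its weight can be estimated within any fixed factor greater than $1$ in \AC: write $\lceil |uv|/\eta\rceil$ ones for each edge $uv$ and apply Theorem \ref{thm:ajtai}. Therefore, among polynomially many such multigraphs, we can \emph{select} one whose weight is within any fixed factor greater than $1$ of the minimum.

\paragraph{Geometry:}
The next two theorems are used only in the analysis. For a cube $Q$, let $3Q$ be the concentric cube with three times the side.

\begin{theorem}[Jones \cite{Jon90}, Okikiolu \cite{Oki92}]\label{thm:jones}
Let $\Gamma\subset\mathbb{R}^d$ be a curve of length $\tau$. For a dyadic cube $Q$, let $\theta(Q)$ be the least number such that $\Gamma\cap 3Q$ lies within distance $\theta(Q)$ of some line. Then $\sum_Q \theta(Q)^2/\mathrm{side}(Q)=O(\tau)$, where the sum is over all dyadic cubes.
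\end{theorem}

\begin{theorem}[See \cite{NS07,BLW19}]\label{thm:greedy}
Every finite subset of $\mathbb{R}^d$ has a $1.1$-spanner whose weight is $O(1)$ times that of a minimum spanning tree.
\end{theorem}

\paragraph{Preprocessing:}
We round the input as in \cite{Aro98}. Assume that the points are not all equal, and translate them so that each coordinate has minimum $0$. Let $\Delta$ be the least power of two with $\Delta\ge n/\delta$. Drop the $j$ low-order bits of every coordinate, where $j\ge0$ is least such that all coordinates become smaller than $\Delta$. If $j>0$ then $\OPT\ge 2^{j-1}\Delta$. So, after scaling back by $2^j$, the length of every tour has changed by at most $2n\sqrt d\,2^j=O(\delta)\OPT$. Input points that now coincide will be visited consecutively, in the order of their indices. All this is in \AC.

From now on, the input is a set $P\subseteq\{0,\dots,\Delta-1\}^d$ of at least two points, and $\tau$ is the length of its shortest tour.

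\section{Light Spanners}\label{sec:span}

The greedy spanner decides whether to include an edge by computing a shortest path among the shorter edges. We need a rule that can be applied to all scales at once.

\begin{theorem}\label{thm:span}
There is a constant $C_1=C_1(d,\delta)$ such that a graph $H$ on $P$ with the following properties can be computed in \AC:

1. $H$ is a $(1+O(\delta))$-spanner,

2. $w(H)\le C_1\tau$,

3. For every $r>0$, each axis-parallel cube of side $r$ contains at most $C_1$ points that are incident with an edge of $H$ of length at least $r$.
\end{theorem}

\subsection{Flatness}

Define $L=O(\log N)$ by $4^{L-1}\le\diam P<4^L$. A \emph{block} is a dyadic cube $B$ that meets $P$ and has side $\ell(B)\in\{1,4,\dots,4^{L-1}\}$. A \emph{pair} is an ordered pair $(u,v)$ of distinct points of $P$. Its \emph{scale} is the power $\ell$ of $4$ with $\ell\le|uv|<4\ell$. It \emph{belongs} to each block of side $\ell$ at distance at most $12\ell$ from $u$.

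A \emph{midpoint} of $(u,v)$ is a point $m\in P$ with $|um|,|mv|\le\frac34|uv|$. Both distances are then at least $\frac14|uv|$. For a block $B$, put
\[
f(B)=\max\ \dist(m,\text{line }uv)^2/|uv|^2 ,
\]
where the maximum is over all pairs $(u,v)$ that belong to $B$ and all their midpoints $m$. If there are none, put $f(B)=0$. Note that $f(B)\le1$. The projection of $m$ on the line $uv$ lies between $u$ and $v$, at distance at least $|uv|/4$ from each. Hence $\sqrt{x^2+y^2}\le x+y^2/(2x)$ gives
\begin{equation}\label{eq:excess}
|um|+|mv|\le(1+4f(B))\,|uv| .
\end{equation}

\begin{lemma}\label{lem:blocks}
Each of the following quantities is $O(\tau)$:

1. The total side of the blocks of any one size,

2. The sum of $f(B)\ell(B)$ over all blocks,

3. The total side of the blocks to which some pair without a midpoint belongs.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a shortest tour, viewed as a curve.

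1. A block has side $\ell\le\diam P\le\tau$. So $\Gamma$ can be cut into $O(\tau/\ell)$ arcs of length at most $\ell$, and each arc meets $O(1)$ blocks of side $\ell$.

2. Let $u,v,m$ attain $f(B)$, and let $Q\supset B$ be the dyadic cube of side $16\ell(B)$. The three points lie in $3Q$, so they are within $\theta=\theta(Q)$ of a line. Let $u',v',m'$ be their projections on it. If $\theta\le|uv|/10$, then $|u'v'|\ge0.8|uv|$ exceeds both $|u'm'|$ and $|m'v'|$. Thus $m'$ is a convex combination of $u'$ and $v'$, and $m$ is within $2\theta$ of the same combination of $u$ and $v$. Otherwise $|um|\le10\theta$. In both cases $f(B)\le(10\theta/\ell(B))^2$. Each $Q$ arises from $O(1)$ blocks, so Theorem \ref{thm:jones} gives the bound.

3. Take the spanner of Theorem \ref{thm:greedy}, which has weight $O(\tau)$. Let $(u,v)$ belong to $B$ and have no midpoint. Consider a spanner path from $u$ to $v$ of length at most $1.1|uv|$. A vertex whose distance from $u$ along this path is between $0.35|uv|$ and $0.75|uv|$ would be a midpoint. So the path has an edge of length between $0.4|uv|$ and $1.1|uv|$, and this edge is within $O(\ell(B))$ of $B$. Charge $\ell(B)$ to it. Each edge is charged $O(1)$ times, each time by $O(1)$ times its length.
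\end{proof}

\subsection{Construction of the Spanner}

For each \emph{offset} $o\in\{0,\dots,L-1\}$ we build a graph $H_o$ in three steps.

1. \textbf{Stopping blocks:} Let $\omega(B)=\lceil Lf(B)/\delta\rceil$, and let $J(B)$ be the sum of $\omega(B')$ over all blocks $B'\supseteq B$. Call $B$ \emph{stopping} if the interval $(J(B)-\omega(B),J(B)]$ contains an integer congruent to $o$ modulo $L$.

2. \textbf{Final pairs:} Call a pair \emph{final} if it has no midpoint or belongs to a stopping block.

3. \textbf{Edges:} For each final pair $(u,v)$, of scale $\ell$, put the edge $\hat u\hat v$ in $H_o$. Here $\hat u$ and $\hat v$ are the least points of $P$ in the dyadic cubes of side $\delta\ell$ that contain $u$ and $v$.

We select as $H$ one of these graphs whose weight is at most twice the minimum.

\begin{proof}[Proof of Theorem \ref{thm:span}]
The number $J(B)$ is a sum of at most $L$ integers of size $O(L)$. Divide them into groups of about $\sqrt L$ terms. Guess the partial sums within each group, and then the partial sums of the group totals. Each guess has $O(\log N)$ bits. The remaining steps only quantify over points and blocks, so $H$ is computable in \AC.

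\emph{Stretch.} Fix any offset and a pair $(u,v)$. If the pair is not final, choose a midpoint $m$, replace the pair by $(u,m)$ and $(m,v)$, and continue recursively. Lengths decrease geometrically, so we obtain a finite binary tree. Its leaves are final pairs that form a walk from $u$ to $v$.

Consider a branch $(u_0,v_0),\dots,(u_r,v_r)$ of this tree, and let $\ell_j$ be the scale of $(u_j,v_j)$. Then
\[
|u_ju_r|\le\sum_{i=j}^{r-1}\tfrac34|u_iv_i|\le3|u_jv_j|<12\ell_j .
\]
So $(u_j,v_j)$ belongs to the block $B_j$ of side $\ell_j$ that contains $u_r$, and $B_j$ is not stopping for $j<r$. Each step multiplies the length by a factor between $\frac14$ and $\frac34$. Hence the branch skips no scale, and it uses each scale at most five times. The intervals in Step 1 for the distinct blocks among $B_0,\dots,B_{r-1}$ are therefore consecutive, and their union misses a residue class modulo $L$. So the values $\omega$ of these blocks sum to less than $L$, and $\sum_{j<r}f(B_j)\le5\delta$.

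By \eqref{eq:excess} and induction on the tree, the total length of the leaves is at most $|uv|$ times the maximum, over all branches, of $\prod_{j<r}(1+4f(B_j))$. This is at most $e^{20\delta}|uv|$.

We now show by induction on $|uv|$ that
\[
\dist_{H_o}(u,v)\le e^{20\delta}(1+6\sqrt d\,\delta)\,|uv|\le 2|uv| .
\]
For a leaf $(x,y)$, both $|x\hat x|$ and $|y\hat y|$ are at most $\sqrt d\,\delta|xy|<|uv|$. The induction hypothesis gives
$\dist_{H_o}(x,y)\le2|x\hat x|+|\hat x\hat y|+2|\hat yy|\le(1+6\sqrt d\,\delta)|xy|$.
Summing over the leaves completes the induction.

\emph{Weight.} A block $B$ is stopping for at most a fraction $\omega(B)/L\le f(B)/\delta+1/L$ of the offsets. There are $L$ sizes of blocks. By parts 1 and 2 of Lemma \ref{lem:blocks}, for some offset the stopping blocks have total side $O(\tau/\delta)$. The pairs that belong to one block $B$ produce $O(\delta^{-2d})$ distinct edges, each of length at most $5\ell(B)$. Together with part 3 of the lemma, this bounds $w(H_o)$ for that offset, and hence $w(H)$.

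\emph{Long edges.} An edge of length at least $r$ comes from a pair of scale at least $r/5$. Let $r'$ be the largest power of two with $r'\le\delta r/5$. Since dyadic cubes are nested, each endpoint of the edge is the least point of $P$ in its dyadic cube of side $r'$. A cube of side $r$ meets $O(\delta^{-d})$ such cubes.
\end{proof}

\section{Decomposition of the Spanner}\label{sec:dec}

For a \emph{shift} $\xi\in\{0,\dots,\Delta-1\}^d$, consider the cube $\prod_i[-\xi_i-\frac12,\,2\Delta-\xi_i-\frac12)$, which contains $P$. Halve it recursively, along the coordinates $1,2,\dots,d,1,2,\dots$ in turn, until unit cubes remain. The resulting boxes that meet $P$ are the \emph{cells}. They form a rooted tree of depth $O(\log N)$. An internal cell has one or two children, and a leaf contains one point.

Let $s(Q)$ be the longest side of a cell $Q$. The total side of a family of cells is the sum of these numbers. We write $\diam Q$ for the diameter of $P\cap Q$, and $W[Q]$ for the subgraph of $W$ induced on $P\cap Q$. Thus $\diam Q\le\sqrt d\,s(Q)$, and if $Q$ is $j$ levels below $R$ then
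\begin{equation}\label{eq:decay}
s(Q)\le2^{1-j/d}s(R).
\end{equation}
An edge is \emph{cut at} $Q$ if its endpoints lie in different children of $Q$. Every edge is cut at exactly one cell. An edge \emph{leaves} $Q$ if exactly one of its endpoints lies in $Q$.

\begin{definition}
Let $G$ be a graph on $P$. A cell is \emph{complex} if at least two edges of $G$ are cut at it. The \emph{terminals} of a cell $Q$ are the least point of $P\cap Q$ and the endpoints in $Q$ of the edges of $G$ that leave $Q$.
\end{definition}

A terminal of $Q$ is also a terminal of every descendant of $Q$ that contains it.

\subsection{Patching}

\begin{lemma}\label{lem:patch}
There are constants $k$ and $C_2$, depending only on $d$ and $\delta$, and an \AC\ algorithm that computes for each shift a graph $G$ on $P$ such that:

1. For every cell $Q$, the graph $G[Q]$ is connected and $Q$ has at most $k$ terminals.

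\noindent For at least one shift, which we call good, the following also hold:

2. The complex cells have total side at most $C_2\tau$,

3. Some connected even multigraph on $P$, using only edges of $G$, has weight at most $(1+O(\delta))\tau$.
\end{lemma}

\begin{proof}
Let $K\ge2$ be a fixed power of two with $K\ge C_1/\delta$. Order the edges of $H$ by increasing length, breaking ties lexicographically.

Let $h$ be a hyperplane $x_i=y$, where $y\in\mathbb{Z}+\frac12$. For $r=1,2,4,\dots$, the \emph{$(h,r)$-grid} is the grid of cubes of side $r$ that has $h$ as a grid hyperplane and is aligned with the lower corner of the root cell in the other coordinates. Two edges crossing $h$ are \emph{$r$-equivalent} if, on each side of $h$, their endpoints lie in the same cube of this grid. For an edge $e$ of $H$ crossing $h$, let $\rho(e,h)$ be the least $r$ for which $e$ is $r$-equivalent to an earlier edge of $H$, or $\infty$ if there is none. This number does not depend on $\xi_i$.

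Suppose that $h$ halves the cell $Q$. For $r\le s(Q)/2$, each cube of the $(h,r)$-grid that contains a point of $P\cap Q$ is a cell below $Q$. Hence an edge that is $r$-equivalent to an edge cut at $Q$ is itself cut at $Q$. On the other hand, any two edges cut at $Q$ are $s(Q)$-equivalent.

\textbf{The graph:} Let $e=uv$ be an edge of $H$ cut at $Q$, let $h$ halve $Q$, and put $\rho=\rho(e,h)$. We \emph{keep} $e$ if $\rho>s(Q)/K$. Otherwise its \emph{substitute} is the earliest edge $u'v'$ that is $\rho$-equivalent to it, where $u'$ is on the same side of $h$ as $u$. In this case we \emph{buy} all cells that contain $u$ or $u'$ and are contained in their common cube of the $(h,\rho)$-grid. We do the same for $v$ and $v'$. By \eqref{eq:decay}, the cells bought for $e$ have total side $O(\rho)$.

The \emph{link} of a cell with two children is the edge joining the least points of the children. Let $\Lambda$ be the set of links of the bought cells. The graph $G$ consists of the kept edges, the edges of $\Lambda$, and the links of those cells with two children at which no kept edge is cut. All these definitions are in \AC.

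In $\Lambda$, the point $u$ is connected to the least point of each cell that contains $u$ and was bought for $e$. This follows by induction from the leaf upwards, since the least point of a cell is the least point of one of its children. The same holds for $u'$, $v$ and $v'$. Thus $\Lambda$ connects $u$ to $u'$ and $v$ to $v'$.

\textbf{Part 1:} Some edge of $G$ is cut at every cell with two children. So each $G[Q]$ is connected, by induction.

At most $K^{2d}$ kept edges are cut at one cell $Q$. Indeed, if $s(Q)\ge K$, then no two of them are $s(Q)/K$-equivalent. Otherwise $Q$ contains at most $K^d$ points.

Now consider an edge of $G$ that leaves $Q$. If it is a link, then its endpoint in $Q$ is the least point of $P\cap Q$. Kept edges of length at least $s(Q)$ account for at most $C_1$ terminals, by Theorem \ref{thm:span}. A shorter kept edge is cut at a proper ancestor of $Q$ whose halving hyperplane is within $s(Q)$ of $Q$. Distinct ancestors have distinct halving hyperplanes, and parallel ones are at least $s(Q)/2$ apart. So there are $O(1)$ such ancestors, and we can take $k=1+C_1+O(K^{2d})$.

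\textbf{Part 2:} Choose the shift uniformly at random. For a hyperplane $h\colon x_i=y$ crossed by an edge, let $\sigma(h)$ be twice the largest power of two that divides $y+\xi_i+\frac12$. If $h$ halves $Q$, then $s(Q)=\sigma(h)$. The number $\sigma(h)$ depends only on $\xi_i$, so it is independent of each $\rho(e,h)$. Moreover, $\Pr[\sigma(h)\ge s]\le2/s$ for every power of two $s$. The number of pairs $(e,h)$ with $e\in H$ crossing $h$ is at most $\sqrt d\,w(H)$.

Let $Y$ be the total side of the bought cells. Condition on $\rho=\rho(e,h)<\infty$. The pair $(e,h)$ contributes $O(\rho)$ to $Y$, and it contributes only if $\sigma(h)\ge K\rho$. This has probability at most $2/(K\rho)$. Hence
\[
\mathbb{E}[Y]=O(w(H)/K)=O(\delta\tau).
\]
Let $Y'$ be the total side of the cells at which at least two kept edges are cut. Charge such a cell to $(e,h)$, where $e$ is the latest of these edges and $h$ halves the cell. Then $\rho(e,h)\le\sigma(h)<K\rho(e,h)$. Given $\rho(e,h)$, this leaves $\log_2K$ possible values $s$ of $\sigma(h)$. Each of them contributes at most $s\cdot2/s$ to the expected charge. Hence
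\[
\mathbb{E}[Y']\le2\sqrt d\,w(H)\log_2K .
\]
By Markov's inequality, for some shift both $Y$ and $Y'$ are at most three times their expectations. A complex cell is counted in $Y$ or in $Y'$, so part 2 holds for this shift.

\textbf{Part 3:} For the same shift, $w(\Lambda)\le\sqrt d\,Y=O(\delta\tau)$. Replace each edge of a shortest tour by a shortest path in $H$. This gives a connected even multigraph of weight at most $(1+O(\delta))\tau$. As long as it has an edge that is not kept, replace that edge by its substitute. Substitutes are earlier in the order, so this process ends, and it does not increase the weight.

Each replacement moves endpoints only within components of $(P,\Lambda)$. Hence the resulting multigraph becomes connected when $\Lambda$ is added, and each component of $(P,\Lambda)$ contains an even number of its odd vertices. Pair up these vertices by paths in $\Lambda$. Add an edge of $\Lambda$ once if it lies on an odd number of the paths, and twice otherwise. The result is connected and even, and the added weight is at most $2w(\Lambda)$.
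\end{proof}

\subsection{Marked Cells}

Inside a cell, a tour may have several components and many odd vertices. We show that both complications can be confined to a computable family of cells whose total side is a constant times $\tau$. The reason is that neither complication multiplies at a cell that is not complex.

\begin{lemma}\label{lem:token}
Fix a good shift. Let $t$ map the cells to $\{0,\dots,k\}$ and the root to $0$. Suppose that for each internal cell $Q$ that is not complex, the values of $t$ at the children of $Q$ sum to at most $t(Q)$. Then for every $j\ge0$,
\[
\sum_Q t(Q)s(Q)=O(k\,2^{-j/d}C_2\tau),
\]
where the sum is over the cells $Q$ none of whose $j$ nearest proper ancestors is complex.
\end{lemma}

\begin{proof}
A cell with no complex proper ancestor has $t=0$. Fix a complex cell $R$ and $i\ge1$. Consider the cells $i$ levels below $R$ whose nearest complex proper ancestor is $R$. By induction on $i$, their values of $t$ sum to at most $2k$. By \eqref{eq:decay} they contribute at most $4k\,2^{-i/d}s(R)$. Now sum over $i>j$ and over $R$.
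\end{proof}

We define a set $A(Q)$ of terminals of each cell, starting with the empty set at the root. An only child inherits the set of its parent. If $Q$ has two children $Q_1,Q_2$, there are two cases:

(a) If $Q$ is not complex and one child is disjoint from $A(Q)$, then $A(Q_i)=A(Q)\cap Q_i$.

(b) Otherwise, $A(Q_i)$ consists of $A(Q)\cap Q_i$ and the endpoints in $Q_i$ of the edges of $G$ cut at $Q$.

\noindent For every even multigraph $W$ that uses only edges of $G$, and every cell $Q$,
\begin{equation}\label{eq:odd}
\odd(W[Q])\subseteq A(Q).
\end{equation}
This follows by induction from the root. Only case (a) needs an argument. There, one child contains no odd vertex of $W[Q]$, so the single edge cut at $Q$ has even multiplicity in $W$.

\begin{definition}
Fix an integer constant $g\ge0$ with $k\,2^{-g/d}C_2\le\delta$. An internal cell $Q$ is \emph{marked} if $|A(Q)|\ge3$, or if $Q$ or one of its $g$ nearest proper ancestors is complex. Leaves are unmarked.
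\end{definition}

The set $A(Q)$ is a subset of at most $k$ terminals, so it takes $k$ bits to describe. We can guess these sets along the whole path from the root to $Q$. Hence the marked cells are computable in \AC. Note that, for every shift, exactly one edge of $G$ is cut at each unmarked cell with two children.

\begin{lemma}\label{lem:mark}
There is a constant $C_3=C_3(d,\delta)$ such that, for a good shift:

1. The marked cells have total side at most $C_3\tau$,

2. There is a connected even multigraph $W$ on $P$ of weight at most $(1+O(\delta))\tau$, using only edges of $G$ and each of them at most twice, such that for every unmarked cell $Q$ the multigraph $W[Q]$ is connected and has at most two odd vertices.
\end{lemma}

\begin{proof}
1. The cells that are at most $g$ levels below a complex cell have total side at most $2^{g+1}C_2\tau$. For the other marked cells, put $t(Q)=\max(|A(Q)|-2,0)$. We check the hypothesis of Lemma \ref{lem:token} at a cell $Q$ that is not complex. It is clear if $Q$ has one child, and in case (a). In case (b), the numbers $n_i=|A(Q)\cap Q_i|$ are positive and $|A(Q_i)|\le n_i+1$. So $t(Q_1)+t(Q_2)\le n_1+n_2-2=t(Q)$. The lemma with $j=0$ shows that the cells with $|A(Q)|\ge3$ have total side $O(kC_2\tau)$.

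2. Let $W_0$ be the multigraph of Lemma \ref{lem:patch}, and now let $t(Q)$ be the number of components of $W_0[Q]$ minus one. Since $W_0$ is connected, $t$ vanishes at the root, and each component of $W_0[Q]$ contains a terminal of $Q$. So $t(Q)<k$. A single edge between two children merges at most two components, so Lemma \ref{lem:token} applies again.

For every unmarked cell $Q$, choose $t(Q)$ edges of the connected graph $G[Q]$ that make $W_0[Q]$ connected, and add two copies of each to $W_0$. Leaves have $t=0$. So the lemma with $j=g$ bounds the added weight by $O(k\,2^{-g/d}C_2\tau)=O(\delta\tau)$. Finally, while some edge has at least three copies, delete two of them. This preserves parities and the connectivity of all induced subgraphs. The bound on the number of odd vertices follows from \eqref{eq:odd}.
\end{proof}

\section{Near-Optimal Tours}\label{sec:tour}

We cut the tree of cells into pieces, compute an order for each piece, and nest these orders. The multigraph $W$ of Lemma \ref{lem:mark} is not computed. It serves only to bound the length of the result.

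\subsection{Orders within a Piece}

Put $M=\lceil kC_3/\delta\rceil$ and $\eta=\delta/M$. Fix a shift and a \emph{residue} $\nu\in\{0,\dots,M-1\}$. The \emph{heads} are the root and the marked cells whose number of marked proper ancestors is congruent to $\nu$ modulo $M$. They are found in \AC\ by guessing a counter modulo $M$ along the path from the root.

The \emph{piece} of a head $D$ is the subtree that starts at $D$ and ends, on each branch, at the next head or at a unit cube. Its leaves are its \emph{atoms}. Its other cells, including $D$, are \emph{inner}. Every internal cell of the whole tree is an inner cell of exactly one piece, and every head other than the root is an atom of exactly one piece.

Fix a piece. For a cell $Q$ of the piece, let $V(Q)$ be the set of all terminals of the atoms contained in $Q$. It includes the terminals of $Q$. The \emph{rank} $\rk(Q)$ is the largest number of marked inner cells on a path from $Q$ down to an atom. By the choice of heads, $\rk(Q)\le M$. For an order $\pi=(p_1,\dots,p_m)$ of $V(Q)$ and points $a,b\in V(Q)$, possibly equal, write
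\[
\len(a,\pi,b)=|ap_1|+|p_1p_2|+\dots+|p_{m-1}p_m|+|p_mb| .
\]

\paragraph{The Algorithm:}
We define an order $\pi(Q,a,b)$ of $V(Q)$ for all $Q$ and all $a,b\in V(Q)$.

\textbf{Case 1: $Q$ is an atom.} Take the lexicographic order.

\textbf{Case 2: $Q$ is inner and unmarked.} If $Q$ has one child $Q_1$, take $\pi(Q_1,a,b)$. Otherwise let $Q_1$ be the child containing $a$ and $Q_2$ the other child. Let $uv$ be the edge of $G$ cut at $Q$, with $u\in Q_1$.
\begin{itemize}
\item If $b\in Q_2$, take $\pi(Q_1,a,u)$ followed by $\pi(Q_2,v,b)$.
\item If $b\in Q_1$, take $\pi(Q_1,a,b)$ and insert $\pi(Q_2,v,v)$ immediately after $u$.
\end{itemize}

\textbf{Case 3: $Q$ is inner and marked.} Descend from $Q$ on every branch to the first cell that is unmarked or an atom. Let $F_1,\dots,F_r$ be the cells reached. They partition $P\cap Q$, their ranks are smaller than $\rk(Q)$, and $r\le2^M$. Put $q=2\,(2+6k+2^M(k+4))$. A \emph{candidate} is an order of $V(Q)$ obtained as follows:
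\begin{itemize}
\item Choose points $a_i,b_i\in V(F_i)$ for each $i$.
\item Cut the orders $\pi(F_i,a_i,b_i)$ into at most $q$ intervals in total.
\item Reverse any of these intervals, and concatenate all of them in any order.
\end{itemize}
Select as $\pi(Q,a,b)$ a candidate $\pi$ for which $\len(a,\pi,b)$ is within a factor $1+\eta$ of the minimum.

\begin{lemma}\label{lem:depth}
The orders $\pi(Q,a,b)$ of all pieces can be computed in \AC.
\end{lemma}

\begin{proof}
We represent each order by its comparison matrix, from which consecutive points are found in \AC. There are polynomially many orders, and those of the atoms are immediate. For $j=0,\dots,M$, we treat first all marked inner cells of rank $j$ in parallel, and then all unmarked inner cells of rank $j$. This is a constant number of stages, so it suffices to implement each stage in \AC.

In Case 3, the orders of the cells $F_i$ are available. A candidate is described by constantly many points and bits, namely the $a_i$ and $b_i$, the ends of the intervals, and their arrangement. Its comparison matrix is computable in \AC\ from this description. So there are polynomially many candidates, and we select one using Theorem \ref{thm:ajtai}.

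In Case 2, the recursion may pass through $\Theta(\log N)$ unmarked cells. However, a comparison of two distinct points $p,p'$ follows a single branch, as Algorithm \ref{alg:before} shows. The last case in its loop is correct because the points of $Q_2$ come immediately after $u$, and so compare with the other points of $Q_1$ as $u$ does. If the loop ends without returning, it has reached an atom or a marked cell of rank at most $j$, whose orders are available.

In each iteration, each of the four points $a,b,p,p'$ either stays unchanged or becomes the endpoint of $uv$ that lies in the next cell. So a run is described by its last cell and four bits per level, which is $O(\log N)$ bits in all. Given this description, the value of a variable at any level is found by locating the last earlier level at which it changed. All iterations can then be checked in parallel, so we can guess the run.
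\end{proof}

\begin{algorithm}[ht]
\caption{Procedure Before$(Q,a,b,p,p')$}\label{alg:before}
\begin{algorithmic}[1]
\STATE Input: A cell $Q$ of a piece, and points $a,b,p,p'\in V(Q)$ with $p\ne p'$.
\STATE Output: True if and only if $p$ precedes $p'$ in $\pi(Q,a,b)$.
\WHILE{$Q$ is inner and unmarked}
  \STATE Let $Q_1$ be the child containing $a$. If $Q$ has two children, let $Q_2,u,v$ be as in Case 2.
  \IF{$Q$ has one child}
    \STATE $Q\leftarrow Q_1$
  \ELSIF{$b\in Q_2$ and $p,p'\in Q_1$}
    \STATE $(Q,b)\leftarrow(Q_1,u)$
  \ELSIF{$b\in Q_2$ and $p,p'\in Q_2$}
    \STATE $(Q,a)\leftarrow(Q_2,v)$
  \ELSIF{$b\in Q_2$}
    \STATE Return whether $p\in Q_1$.
  \ELSIF{$p,p'\in Q_2$}
    \STATE $(Q,a,b)\leftarrow(Q_2,v,v)$
  \ELSIF{one of $p,p'$ is $u$ and the other lies in $Q_2$}
    \STATE Return whether $p=u$.
  \ELSE
    \STATE If one of $p,p'$ lies in $Q_2$, replace it by $u$. Set $Q\leftarrow Q_1$.
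  \ENDIF
\ENDWHILE
\STATE Return the entry for $(p,p')$ in the comparison matrix of $\pi(Q,a,b)$.
\end{algorithmic}
\end{algorithm}

\subsection{Length of the Orders}

Fix a good shift, a residue and a piece, and let $W$ be as in Lemma \ref{lem:mark}. For a cell $Q$ of the piece, let $\mu(Q)$ be the weight of the edges of $W$ that are cut at inner cells contained in $Q$, plus $3k\sum_F\diam F$, where $F$ ranges over the atoms contained in $Q$. In both terms $Q$ counts as contained in itself. We write $\triangle$ for symmetric difference.

\begin{lemma}\label{lem:length}
Let $Q$ be a cell of the piece and $a,b\in V(Q)$. Let $X$ be a multiset of at most $3k$ edges between points of $V(Q)$, not necessarily in $G$, which is empty unless $Q$ is inner and marked. Suppose that $W[Q]+X$ is connected and $\odd(W[Q]+X)=\{a\}\triangle\{b\}$. Then
\[
\len(a,\pi(Q,a,b),b)\le(1+\eta)^{\rk(Q)}\bigl(\mu(Q)+w(X)\bigr).
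\]
\end{lemma}

\begin{proof}
We use induction from the atoms upwards, following the three cases of the algorithm.

\textbf{Case 1.} Here $|V(Q)|\le k$, so the length is at most $(k+1)\diam Q\le\mu(Q)$. This holds for all $a$ and $b$.

\textbf{Case 2.} If $Q$ has one child, the claim is the induction hypothesis. Otherwise $uv$ is the only edge of $G$ between the children. Since $W[Q]$ is connected, $W$ uses $uv$, and both $W[Q_1]$ and $W[Q_2]$ are connected. The multiplicity of $uv$ has the parity of $|\odd(W[Q])\cap Q_2|$.

If $b\in Q_2$, then $uv$ is used once. So $\odd(W[Q_1])=\{a\}\triangle\{u\}$ and $\odd(W[Q_2])=\{v\}\triangle\{b\}$. By the triangle inequality, the length of the concatenation is at most
\[
\len(a,\pi(Q_1,a,u),u)+|uv|+\len(v,\pi(Q_2,v,b),b).
\]
If $b\in Q_1$, then $uv$ is used twice. So $\odd(W[Q_1])=\{a\}\triangle\{b\}$ and $W[Q_2]$ is even. The length after the insertion is at most
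\[
\len(a,\pi(Q_1,a,b),b)+2|uv|+\len(v,\pi(Q_2,v,v),v).
\]
In both situations the induction hypothesis applies to the two children, and the middle term equals $\mu(Q)-\mu(Q_1)-\mu(Q_2)$.

\textbf{Case 3.} We exhibit a short candidate. First we define a multigraph $Z_i$ on $V(F_i)$ for each $i$. Since $W$ is even, the odd vertices of $W[F_i]$ are terminals of $F_i$.

If $F_i$ is unmarked, then by Lemma \ref{lem:mark} the multigraph $W[F_i]$ is connected, and there are $a_i,b_i\in V(F_i)$ with $\odd(W[F_i])=\{a_i\}\triangle\{b_i\}$. Let $Z_i$ consist of the edges of the walk $a_i,\pi(F_i,a_i,b_i),b_i$, with loops omitted. Its weight is bounded by the induction hypothesis.

If $F_i$ is marked, then it is an atom. Choose any $a_i=b_i$ in $V(F_i)$. Let $Z_i$ consist of the corresponding closed walk and a perfect matching on $\odd(W[F_i])$. Its weight is at most $(k+1+k/2)\diam F_i\le\mu(F_i)$.

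Either way, $Z_i$ is connected on $V(F_i)$, it has the same odd vertices as $W[F_i]$, and $w(Z_i)\le(1+\eta)^{\rk(Q)-1}\mu(F_i)$.

Obtain $Z$ from $W[Q]+X$ by replacing each $W[F_i]$ with $Z_i$. The remaining edges of $W[Q]$ join terminals of different cells $F_i$, so $Z$ is a multigraph on $V(Q)$. Contracting each $F_i$ to a vertex and deleting loops gives the same multigraph for $Z$ as for $W[Q]+X$. Since each $Z_i$ is connected, $Z$ is connected. Also $\odd(Z)=\{a\}\triangle\{b\}$. So $Z$ has an Euler trail from $a$ to $b$. Let $\pi$ order $V(Q)$ by first visit on this trail. Then
\[
\len(a,\pi,b)\le w(Z)\le(1+\eta)^{\rk(Q)-1}\bigl(\mu(Q)+w(X)\bigr).
\]

It remains to show that $\pi$ is a candidate. Call the following points \emph{special}: $a$ and $b$, the endpoints of the edges in $X$, and for each $i$ the terminals of $F_i$, the points $a_i$ and $b_i$, and the first and last points of $\pi(F_i,a_i,b_i)$. There are at most $q/2$ of them. Cut each order $\pi(F_i,a_i,b_i)$ into single special points and maximal runs of other points. This gives at most $q$ intervals. A point that is not special is not an end of the trail, and its only edges in $Z$ go to its two neighbors in its order. So the trail traverses each run exactly once and without interruption, forwards or backwards. Hence $\pi$ is a candidate, and the selection loses one further factor $1+\eta$.
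\end{proof}

\subsection{Assembling the Tour}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For each shift and each residue we compute a linear order of $P$. For a head $D$ with least point $a_D$, let $\pi_D$ be the order $\pi(D,a_D,a_D)$ in the piece of $D$. Order $P\cap D$ recursively, as follows. Arrange the atoms of the piece in the order in which their least points appear in $\pi_D$. Then replace each atom by its own order if it is a head, and by its only point otherwise. At the root this gives an order of $P$.

This recursion may be deep, but a comparison uses only one level of it. To compare distinct points $p$ and $p'$, find the lowest head $D$ that contains both. They lie in different atoms of the piece of $D$, and we compare the least points of these atoms in $\pi_D$. By Lemma \ref{lem:depth}, the order is computable in \AC. There are $\Delta^dM$ choices of shift and residue. Among the resulting tours, we select one whose length is within a factor $1+\delta$ of the minimum.

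To bound this minimum, fix a good shift. Each marked cell other than the root is a head for exactly one residue. By Lemma \ref{lem:mark}, for some residue the heads other than the root have total side at most $C_3\tau/M\le\delta\tau/k$. Fix this residue. Let $S$ be the sum of $\diam D$ over these heads, so that $kS=O(\delta\tau)$.

We apply Lemma \ref{lem:length} to each head $D$ in its own piece, with $a=b=a_D$. For the root, $W$ is connected and even, so we take $X=\emptyset$. Any other head $D$ is marked and inner in its piece. Let $X$ consist of two copies of a path through the terminals of $D$, and a perfect matching on $\odd(W[D])$. Each component of $W[D]$ contains a terminal, so $W[D]+X$ is connected and even. Moreover, $X$ has at most $3k$ edges and weight at most $3k\diam D$.

Each edge of $W$ is counted in $\mu(D)$ for exactly one head $D$. Each head other than the root occurs once as an atom, and all other atoms have diameter $0$. Therefore
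\begin{equation}\label{eq:sum}
\sum_D\len(a_D,\pi_D,a_D)\le(1+\eta)^M\bigl(w(W)+6kS\bigr)\le(1+O(\delta))\tau .
\end{equation}

Let $\lambda(D)$ be the length of the closed tour of $P\cap D$ given by the recursive order, and let $\lambda$ be $0$ for a unit cube. The closed tour through the least points of the atoms of $D$ is no longer than $\len(a_D,\pi_D,a_D)$. A step from an atom $F$ to the next atom $F'$ is longer than the step between their least points by at most $\diam F+\diam F'$. Thus
\[
\lambda(D)\le\len(a_D,\pi_D,a_D)+\sum_{F\text{ atom of }D}\bigl(\lambda(F)+2\diam F\bigr).
\]
Unfolding this inequality and using \eqref{eq:sum}, the tour of $P$ has length at most $(1+O(\delta))\tau+2S=(1+O(\delta))\tau$.

Undoing the preprocessing gives an order of the input points whose tour has length at most $(1+O(\delta))\OPT$. The hidden constant depends only on $d$, so this is at most $(1+\eps)\OPT$ for small $\delta$. The successor of a point is the first point after it in the order, or the first point overall if there is none. This proves part 1.

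For part 2, estimate the length of the selected tour of $P$ within a factor $1+\delta$, and multiply it by the scaling factor $2^j$ of the preprocessing. The result is within a factor $1\pm O(\delta)$ of $\OPT$. Multiplying it by a suitable constant $1+O(\delta)$ puts it in the required range.
\end{proof}

The position of a point in the tour is the number of points that precede it. This number is computable in \TC, which gives the upper bound of Corollary \ref{cor:list}.

\paragraph{Hardness for \TC:}
Fix a ratio $\alpha\ge1$. It suffices to count the ones in a bit string $x_1\dots x_n$, $n\ge2$, by an \AC\ circuit with one query for the list of an $\alpha$-approximate tour. Place point $i$ at position $x_in^2+i$ on a line. Then $\OPT\le2(n^2+n)$, and a step between two points with different bits has length at least $n^2-n$. So the tour has at most $6\alpha$ such steps. The points with $x_i=1$ therefore occupy constantly many intervals of the list. An \AC\ circuit finds the ends of these intervals and adds up their lengths. This completes the proof of Corollary \ref{cor:list}.

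\end{document}
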